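\documentclass[reprint,amsmath,amssymb,prl,aps]{revtex4-2}
\usepackage{bm}

\newcommand{\w}{\omega}
\newcommand{\wb}{\overline{\omega}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ax}{\mathbf{e}}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Wm}{W_{\max}}

\begin{document}

\title{Sharp Limits on Kinematic Modulation in Driven Spin Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest spin transition probability that a moving magnetic field can produce along a fixed axis is determined exactly. The field has constant strength, and its direction follows an arbitrary path with angular speed at most $\nu$. The maximum and a field attaining it are given for every $\nu$, every tilt of the axis, and every time up to the first complete inversion. Kim's $\sin^4$ resonance, found for one uniformly rotating field, turns out to be optimal among all field motions with the same strength and speed limit. It is the first of an infinite series of time-optimal resonances. For a spin prepared along a slowly turning field, the shortest inversion time approaches $\pi^2/4\nu$, a factor $\pi/4$ below that of a resonant $\pi$ pulse.
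\end{abstract}

\maketitle

A magnetic field drives spin transitions by changing its direction. For uniform rotation the response is exactly solvable, and the probability depends on the axes along which the spin is prepared and analyzed~\cite{rabi,schwinger,rrs}. Kim recently obtained a formula in which the Rabi oscillation is modulated at the rotation frequency $\w$, and noticed that it collapses to $\sin^4(\w\tau/2)$ at one special driving strength~\cite{kim}. That analysis covers uniform rotation only. It leaves open how large the transition probability can be when the field is free to move in other ways.

This paper solves that problem for all motions of a field with Larmor frequency $\wb$ and angular speed at most $\nu$. For a spin-$\tfrac12$ prepared and analyzed along the initial field, the first part of the solution is the attainable bound
\begin{equation}\label{eq:intro}
W(\tau)\le\Big(\frac{\wb\nu}{\kappa^2}\Big)^2\sin^4\frac{\kappa\tau}{2},
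\qquad \kappa^2=\nu^2+\frac{\wb^2}{4}.
\end{equation}
It holds up to $\kappa\tau=\pi$ if $\nu\le\wb/2$, and up to $\kappa\tau=\arccos(-\wb^2/4\nu^2)$ otherwise. Equations~\eqref{eq:fast}--\eqref{eq:slow} continue it to complete inversion and to any tilt of the axis. The same upper bounds apply to every Hamiltonian with two energy levels of fixed spacing, whatever their degeneracy.

\section{Transition Probabilities and Speed Limits}

Three probabilities are available for a uniformly rotating field. In the notation of the next section, the 1937 and 1954 results~\cite{rabi,schwinger,rrs} are
\begin{equation}\label{eq:classic}
W_{1937}=\Big(\frac{\w\w_1}{\wb\Omega}\Big)^2\sin^2q,\qquad
W_{1954}=\Big(\frac{\w_1}{\Omega}\Big)^2\sin^2q ,
\end{equation}
and the main result of Ref.~\cite{kim} is
\begin{align}\label{eq:kim}
W_{\rm K}={}&\Big(\frac{\w_1}{\Omega}\Big)^2\sin^2p\,\sin^2q\nonumber\\
&+\Big(\frac{\w_1}{\wb}\Big)^2\Big(\frac{\w}{\Omega}\cos p\sin q-\sin p\cos q\Big)^2,
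\end{align}
with $p=\w\tau/2$ and $q=\Omega\tau/2$. They describe different experiments. The first uses an axis that follows the field, and the other two use fixed axes.

For the moving axis the optimum over field motions is known. It is $\sin^2(\nu\tau/2)$ for $\nu\tau\le\pi$~\cite{suzuki}, and Zhou has classified the cases of equality~\cite{zhou}. For a fixed axis, write $W=\sin^2\Phi$ and $b=\wb/2$. The Mandelstam--Tamm relation~\cite{mt} gives $\Phi\le b\tau$. If the spin starts along the field, the quantum acceleration limit~\cite{pati} gives $\Phi\le b\nu\tau^2/2$, and the moving-axis bound with the triangle inequality gives $\Phi\le\nu\tau$. These estimates do not supply the optimum. The exact time-optimal results of Refs.~\cite{boozer,bm,nb} restrict the strength or allowed directions of the field, but not its turning rate.

The derivation below draws on earlier ideas. Nelson and Barnes obtained speed limits from curves of bounded curvature, with the curvature controlled by the spectral width~\cite{nb}; here it is controlled by the turning rate. The auxiliary system~\eqref{eq:aux} describes Dubins paths on a sphere~\cite{darbha}. Boscain, Chitour, and Mason studied it as a spin with one bounded control amplitude, and the arc patterns used below occur among their time-optimal trajectories~\cite{bc,bm}. The contributions here are the reduction of the moving-field problem to that system, the explicit maximum, and a direct proof of global optimality.

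\section{Spin Hamiltonian and Measurement Axis}

A spin-$\tfrac12$ in a field of direction $\n(t)$ has the Hamiltonian
\begin{equation}\label{eq:H}
\mathcal H(t)=-\hbar b\,N(t),\qquad N=\n\cdot\sg .
\end{equation}
The field is called admissible if $\n$ is Lipschitz continuous and $|\dot\n|\le\nu$ almost everywhere. Given $b,\nu>0$, define
\begin{equation}
b=\kappa\cos\eta,\qquad \nu=\kappa\sin\eta,\qquad 0<\eta<\pi/2 .
\end{equation}
The spin is prepared along a fixed axis $\ax$ and later analyzed along the same axis, so that
\begin{equation}\label{eq:W}
W(t)=1-|\langle\Psi(0)|\Psi(t)\rangle|^2=\sin^2\Phi(t),
\end{equation}
with $0\le\Phi\le\pi/2$. Let $\alpha$ be the angle between $\ax$ and $\n(0)$. Reversing $\ax$ leaves $W$ unchanged, and at $\alpha=\pi/2$ a static field already attains $\Phi=b\tau$. It therefore suffices to treat $0\le\alpha<\pi/2$. The maximum of $W(\tau)$ over admissible fields with given $\alpha$ is denoted $\Wm(\tau)$, and $T$ is the first time at which it equals one.

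The uniformly rotating field is
\begin{equation}\label{eq:rot}
\n(t)=(\sin\vartheta\cos\w t,\,-\sin\vartheta\sin\w t,\,\cos\vartheta),
\end{equation}
with $\w_0=\wb\cos\vartheta$, $\w_1=\wb\sin\vartheta$, $\Omega^2=(\w_0-\w)^2+\w_1^2$, and angular speed $\w\sin\vartheta$. Its propagator is $e^{ip\sigma_z}e^{iq\,\mathbf h\cdot\sg}=v_0+i\mathbf v\cdot\sg$, where $\mathbf h=(\w_1,0,\w_0-\w)/\Omega$ and
\begin{equation*}
\mathbf v=\sin p\cos q\,\hat{\mathbf z}+\cos p\sin q\,\mathbf h-\sin p\sin q\,\hat{\mathbf z}\times\mathbf h .
\end{equation*}
The probability~\eqref{eq:W} equals $|\mathbf v\times\ax|^2$. This is $W_{1954}$ for $\ax=\hat{\mathbf z}$ and $W_{\rm K}$ for $\ax=\n(0)$. The two formulas are thus the cases $\alpha=\vartheta$ and $\alpha=0$ of the present problem, each evaluated for one particular field.

All upper bounds below use only
\begin{equation}\label{eq:general}
N=N^\dagger,\quad N^2=1,\quad \|\dot N\|\le\nu,\quad \Delta N=\sin\alpha,
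\end{equation}
where $\Delta N$ is the standard deviation of $N(0)$ in $\Psi(0)$. They therefore hold in any Hilbert space.

\section{The Wavefunction as a Curve\\ of Bounded Curvature}

Regard the Hilbert space as a real Euclidean space with inner product $(\chi,\Psi)=\mathrm{Re}\langle\chi|\Psi\rangle$. The Schr\"odinger equation and its derivative are
\begin{equation}\label{eq:curve}
\dot\Psi=ibN\Psi,\qquad \ddot\Psi+b^2\Psi=ib\dot N\Psi .
\end{equation}
The vectors $E_1=\Psi$ and $E_2=iN\Psi$ are orthonormal. The vector $i\dot N\Psi$ has norm at most $\nu$. It is orthogonal to $E_1$ because $\dot N$ is Hermitian, and to $E_2$ because $N\dot N+\dot NN=0$. Hence $\Psi$ moves on the unit sphere with speed $b$ and geodesic curvature at most $\nu/b$.

For a fixed unit vector $\chi$, set
\begin{equation*}
x=(\chi,E_1),\quad y=(\chi,E_2)=\dot x/b,\quad z=\sqrt{1-x^2-y^2}.
\end{equation*}
The part of $\chi$ orthogonal to $E_1$ and $E_2$ has length $z$, so Eq.~\eqref{eq:curve} implies
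\begin{equation}\label{eq:ineq}
|\ddot x+b^2x|\le b\nu z
\end{equation}
almost everywhere, for every admissible field.

Fields that saturate this inequality can be built for spin-$\tfrac12$. Choose a function $u(t)$ with $|u|\le\nu$ and a unit vector $\bl(0)\perp\n(0)$, and solve
\begin{equation}\label{eq:field}
\dot\n=u\,\bl,\qquad \dot\bl=-u\,\n-b\,\n\times\bl .
\end{equation}
The pair $\n,\bl$ stays orthonormal, and the field is admissible. With $E_3=i(\bl\cdot\sg)\Psi$, the Pauli algebra gives
\begin{equation}\label{eq:frenet}
\dot E_1=bE_2,\quad \dot E_2=-bE_1+uE_3,\quad \dot E_3=-uE_2 .
\end{equation}
The components $(x,y,z)$ of a fixed vector $\chi$ in this orthonormal frame, with $z$ now signed, obey
\begin{equation}\label{eq:aux}
\dot x=by,\qquad \dot y=-bx+uz,\qquad \dot z=-uy .
\end{equation}

For any $\xi_0$ with $|\xi_0|\le\alpha$, one can choose $\bl(0)$ so that $\bl(0)\cdot\ax=-\tan\xi_0\cos\alpha$. The vector $\sin\xi_0\,\n(0)+\cos\xi_0\,\bl(0)$ is then perpendicular to $\ax$, and $\chi=\sin\xi_0E_2(0)+\cos\xi_0E_3(0)$ is a spin-down state along $\ax$. Consequently, \emph{every solution of Eq.~\eqref{eq:aux} that starts at $(0,\sin\xi_0,\cos\xi_0)$, with $|\xi_0|\le\alpha$, is realized by an admissible field with $W\ge x^2$.}

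While $u=0$ the field is static. While $u=\pm\nu$, the pair $\n,\bl$ rotates with the constant angular velocity $-b\,\n+u\,\n\times\bl$. In suitable coordinates this is the field~\eqref{eq:rot} with
\begin{equation}\label{eq:cone}
\w=\kappa,\qquad \vartheta=\eta,\qquad \Omega=\w ,
\end{equation}
where the last equality follows from $\Omega^2=\wb^2-2\w\wb\cos\vartheta+\w^2$. Such a segment is called an arc.

\section{Comparison with a Rotating Field}

An arbitrary admissible evolution is now compared with a single arc. Let $(X,Y,Z)$ be a unit solution of Eq.~\eqref{eq:aux} with $u=\nu$, and suppose that $Z>0$ for $0<t<t_*$. Then $K=bZ+\nu X$ is constant and $\ddot X+b^2X=b\nu Z$. Let $x$ be as in Eq.~\eqref{eq:ineq}, and put $\delta=X-x$. Since $(x,y,z)$ and $(X,Y,Z)$ are unit vectors,
\begin{equation*}
zZ\le1-xX-yY=Z^2+X\delta+Y\dot\delta/b .
\end{equation*}
Therefore
\begin{equation*}
\ddot\delta+b^2\delta\ge b\nu(Z-z)\ge-\frac{b\nu}{Z}\Big(X\delta+\frac{Y\dot\delta}{b}\Big).
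\end{equation*}
With $\dot Z=-\nu Y$, this becomes the linear inequality
\begin{equation}\label{eq:L}
L\delta\equiv\frac{d}{dt}\Big(\frac{\dot\delta}{Z}\Big)+\frac{bK}{Z^2}\,\delta\ge0 .
\end{equation}

Sturm's comparison argument now applies. Suppose that $Lf=0$ and $f>0$ on $(0,t_*)$. The Wronskian $w=(f\dot\delta-\dot f\delta)/Z$ is locally absolutely continuous and satisfies
\begin{equation}\label{eq:wronski}
\dot w=fL\delta\ge0,\qquad \frac{d}{dt}\frac{\delta}{f}=\frac{Zw}{f^2}.
\end{equation}
If $w$ and $\delta/f$ have nonnegative limits at $t=0$, then $\delta/f$ is nondecreasing and $x\le X$ on $[0,t_*]$. Two applications are needed. They involve the functions
\begin{equation}\label{eq:DG}
\begin{aligned}
D(\xi)&=\frac{\pi+2\arctan(\sin\eta\tan\xi)}{\kappa},\\
G(\xi)&=2\arctan\frac{\tan\eta}{\cos\xi},\qquad |\xi|<\frac{\pi}{2}.
\end{aligned}
\end{equation}

The first application bounds the initial growth of $W$. The arc starting at $(0,\sin\alpha,\cos\alpha)$ is
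\begin{equation}\label{eq:X}
\begin{aligned}
X&=\cos\eta\,[\sin\alpha\sin\kappa t+\sin\eta\cos\alpha\,(1-\cos\kappa t)],\\
Y&=\dot X/b,\qquad Z=\cos\alpha-X\tan\eta .
\end{aligned}
\end{equation}
While $Z>0$, differentiating $\ddot X+b^2X=b\nu(1-X^2-\dot X^2/b^2)^{1/2}$ with respect to $\alpha$ shows that $Lf=0$ for
\begin{equation*}
f=\frac{\partial X}{\partial\alpha}
=2\cos\eta\sin\tfrac{\kappa t}{2}\big(\cos\alpha\cos\tfrac{\kappa t}{2}-\sin\eta\sin\alpha\sin\tfrac{\kappa t}{2}\big).
\end{equation*}
This function is positive for $0<t<D(-\alpha)$. Take any unit vector $\chi$ with $\langle\chi|\Psi(0)\rangle=0$. Then $x(0)=0$ and $y(0)\le\Delta N=\sin\alpha$. Hence $w(0)=0$, and $\delta/f$ tends to $[\sin\alpha-y(0)]/\cos\alpha\ge0$. It follows that $x\le X$. The maximum of $x(s)$ over such $\chi$ is $\sin\Phi(s)$, so
\begin{equation}\label{eq:first}
\Phi(s)\le F(s)\equiv\arcsin X(s),
\end{equation}
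provided that $s\le D(-\alpha)$ and $Z>0$ on $(0,s)$.

The second application bounds the growth over any later interval. Shift the time origin to the start of that interval and take $\chi=\Psi(0)$. The arc starting at $(1,0,0)$ has $K=\nu$ and
\begin{equation*}
X=1-2\cos^2\!\eta\,\sin^2\tfrac{\kappa t}{2},\qquad Z=\sin2\eta\,\sin^2\tfrac{\kappa t}{2}.
\end{equation*}
Substitution shows that $f=Z$ solves $Lf=0$, and $Z>0$ for $0<t<2\pi/\kappa$. Since $z\le\sqrt{1-x^2}\le bt$, both $\ddot x$ and $\ddot X$ equal $-b^2+O(t)$. Thus $\dot\delta=O(t^2)$ and $\delta=O(t^3)$, so $w$ and $\delta/f$ both vanish as $t\to0$. Restoring the time origin gives
\begin{equation}\label{eq:chord}
\big(\Psi(t),\Psi(t+d)\big)\le1-2\cos^2\!\eta\,\sin^2\tfrac{\kappa d}{2}
\end{equation}
for $0\le d\le2\pi/\kappa$. This is a case of Schur's bow lemma on the sphere~\cite{schur}.

By Eq.~\eqref{eq:chord}, the spherical distance from $-\Psi(t)$ to $\Psi(t+d)$ is at most $2\arccos[\cos\eta\sin(\kappa d/2)]$. For $d=D(\xi)$ this angle equals $G(\xi)$. Now $\Phi(t)$ is the spherical distance from $\Psi(t)$ to the great circle $\{e^{i\varphi}\Psi(0)\}$ of the originally prepared state, and it is unchanged by $\Psi(t)\to-\Psi(t)$. The triangle inequality therefore gives
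\begin{equation}\label{eq:step}
\Phi\big(t+D(\xi)\big)\le\Phi(t)+G(\xi)
\end{equation}
for all $t\ge0$ and $|\xi|<\pi/2$. Because $\Psi$ has speed $b$, one also has
\begin{equation}\label{eq:lip}
\Phi(t+d)\le\Phi(t)+bd .
\end{equation}

\section{Sequences of Arcs}

The gain allowed by Eq.~\eqref{eq:step} can be realized repeatedly. Write
\begin{equation*}
\bP(\phi,\xi)=(\sin\phi,\,\cos\phi\sin\xi,\,\cos\phi\cos\xi),
\end{equation*}
and let $M$ reverse the signs of $x$ and $y$. For every $\phi$ and every $|\xi|<\pi/2$, an arc of duration $D(\xi)$ acts as
\begin{equation}\label{eq:map}
\begin{aligned}
u=-\nu:&\quad \bP(\phi,\xi)\mapsto M\bP(\phi+G(\xi),\xi),\\
u=+\nu:&\quad M\bP(\phi,\xi)\mapsto \bP(\phi+G(\xi),\xi).
\end{aligned}
\end{equation}

The second line follows from the first, because Eq.~\eqref{eq:aux} is invariant under $M$ combined with $u\to-u$. For $u=-\nu$, Eq.~\eqref{eq:aux} is a rotation at rate $\kappa$ about $\mathbf a=(\sin\eta,0,-\cos\eta)$. A rotation by $\kappa D\in(0,2\pi)$ about $\mathbf a$ carries $\bP$ to $\bQ$ precisely when
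\begin{equation}\label{eq:cayley}
\mathbf a\cdot(\bQ-\bP)=0,\quad
\mathbf a\times(\bQ+\bP)=\cot\tfrac{\kappa D}{2}\,(\bQ-\bP).
\end{equation}
For the two points in the first line of Eq.~\eqref{eq:map}, put $g=G/2$ and $\mu=\phi+g$. Then
\begin{align*}
\tfrac12(\bP-\bQ)&=(\sin\mu\cos g,\ \cos\mu\cos g\sin\xi,\ \sin\mu\sin g\cos\xi),\\
\tfrac12(\bP+\bQ)&=(-\cos\mu\sin g,\ \sin\mu\sin g\sin\xi,\ \cos\mu\cos g\cos\xi).
\end{align*}
Both conditions~\eqref{eq:cayley} follow on inserting $\cos\eta\sin g\cos\xi=\sin\eta\cos g$ and $\cot(\kappa D/2)=-\sin\eta\tan\xi$. This proves Eq.~\eqref{eq:map}.

Starting from $\bP(\phi,\xi)$, a sequence of $k$ such arcs with signs $-,+,-,\dots$ therefore ends with
\begin{equation}\label{eq:karcs}
x^2=\sin^2[\phi+kG(\xi)] .
\end{equation}
Moreover $M\bP(0,-\alpha)=\bP(0,\alpha)$, so the arc~\eqref{eq:X} satisfies
\begin{equation}\label{eq:end}
(X,Y,Z)\big|_{t=D(-\alpha)}=\bP\big(G(\alpha),-\alpha\big).
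\end{equation}

\section{Maximal Transition Probability}

The upper bounds and the constructions can now be matched. Throughout this section, $X,Y,Z$ denote the functions~\eqref{eq:X}. There are two regimes.

For fast turning, $\nu\ge b\cos\alpha$, one has $\pi/2\le G(\alpha)<\pi$. By Eq.~\eqref{eq:end}, $Z$ then has a first zero $t_1\le D(-\alpha)$. At that time $X=(b/\nu)\cos\alpha$, and $Y=-\dot Z/\nu\ge0$. The maximum is
\begin{equation}\label{eq:fast}
\Wm(\tau)=
\begin{cases}
X(\tau)^2,&0\le\tau\le t_1,\\
\cos^2[b(T-\tau)],&t_1\le\tau\le T,
\end{cases}
\end{equation}
with
\begin{equation}\label{eq:Tfast}
T=t_1+\frac1b\arccos\frac{b\cos\alpha}{\nu}.
\end{equation}
Indeed, Eq.~\eqref{eq:first} gives the upper bound until $t_1$, and Eq.~\eqref{eq:lip} gives $\Phi(\tau)\le F(t_1)+b(\tau-t_1)$ afterwards. Choose $\xi_0=\alpha$, with $u=\nu$ until $t_1$ and $u=0$ afterwards. Then $x=X$ on the first interval and $x=\sin[F(t_1)+b(\tau-t_1)]$ on the second, so both bounds are attained. The optimal field rotates uniformly and then stops.

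For slow turning, $\nu<b\cos\alpha$, Eq.~\eqref{eq:X} shows that $Z>0$ at all times. Write $(X,Y,Z)(s)=\bP(F(s),\xi_s)$, with $\xi_s=\arctan[Y(s)/Z(s)]$. Define two families of curves in the $(\tau,\Phi_*)$ plane,
\begin{equation}\label{eq:families}
\begin{aligned}
\mathsf A_k:&\quad \tau=kD(\xi),&&\Phi_*=kG(\xi),\\
\mathsf B_k:&\quad \tau=s+kD(\xi_s),&&\Phi_*=F(s)+kG(\xi_s).
\end{aligned}
\end{equation}
Here $k\ge1$ and $-\alpha\le\xi\le\alpha$ on $\mathsf A_k$, while $k\ge0$ and $0\le s\le D(-\alpha)$ on $\mathsf B_k$. At every point of these curves with $\Phi_*\le\pi/2$,
\begin{equation}\label{eq:slow}
\Wm(\tau)=\sin^2\Phi_* .
\end{equation}

On $\mathsf A_k$, applying Eq.~\eqref{eq:step} $k$ times from $\Phi(0)=0$ gives $\Phi(\tau)\le\Phi_*$. Equality is reached by $k$ alternating arcs with $\xi_0=\xi$, according to Eq.~\eqref{eq:karcs}. On $\mathsf B_k$, Eq.~\eqref{eq:first} followed by $k$ applications of Eq.~\eqref{eq:step} again gives $\Phi(\tau)\le\Phi_*$. Equality is reached by following the arc~\eqref{eq:X} for a time $s$ and appending $k$ alternating arcs of duration $D(\xi_s)$. This proves Eq.~\eqref{eq:slow}.

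It remains to show that these curves cover every time up to inversion. Since $G(\alpha)<\pi/2$, Eq.~\eqref{eq:end} gives $F=G(\alpha)$ and $\xi_s=-\alpha$ at $s=D(-\alpha)$. Hence $\mathsf B_k$ ends where $\mathsf A_{k+1}$ begins. Likewise $\mathsf A_k$ ends, at $\xi=\alpha$, where $\mathsf B_k$ begins. The sequence $\mathsf B_0,\mathsf A_1,\mathsf B_1,\mathsf A_2,\dots$ is thus one continuous curve starting at the origin.

On the pieces with index $k$ one has $\Phi_*\ge2k\eta$, so this curve has a first point with $\Phi_*=\pi/2$. By the intermediate value theorem, every time smaller than that of this point occurs earlier on the curve, where $\Wm<1$. The time of this point is therefore the shortest inversion time $T$, and Eq.~\eqref{eq:slow} determines $\Wm$ on all of $[0,T]$.

For $\alpha=0$, the spin can be kept in its initial state by holding the field still before the motion starts. Then $\Wm$ is nondecreasing, equals one for $\tau\ge T$, and is determined for all times. For $\alpha>0$, no complete description after the first inversion is claimed.

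The result also covers higher spins and varying field strengths. For spin $I$, the probability of the transition $I\to-I$ is $W^{2I}$~\cite{majorana}, so its maximum is $\Wm^{2I}$ and $T$ is unchanged. If $\wb(t)>0$ varies and $|\dot\n|\le\epsilon\,\wb(t)$, use the pulse area $\int\wb\,dt$ as the time variable. All formulas then hold with $b=\tfrac12$ and $\nu=\epsilon$.

\section{Optimal Resonances}

In the setting of Eq.~\eqref{eq:kim}, $\alpha=0$ and $X=\sin2\eta\,\sin^2(\kappa t/2)$. Equations~\eqref{eq:fast} and~\eqref{eq:slow} then begin with
\begin{equation}\label{eq:sin4}
\Wm(\tau)=\sin^2\!2\eta\;\sin^4\frac{\kappa\tau}{2},
\end{equation}
which proves Eq.~\eqref{eq:intro} on the stated range. Setting $\Omega=\w$ in Eq.~\eqref{eq:kim} cancels its second term and leaves exactly this value.

In the interior of that range, the optimal field is unique up to a rotation about $\n(0)$. If equality holds at $\tau$, choose $\chi$ with $x(\tau)=X(\tau)$. Monotonicity of $\delta/f$ forces $x=X$ on $[0,\tau]$. Equation~\eqref{eq:ineq} is then saturated, which requires $i\dot N\Psi=\nu E_3$ with $E_3=(\chi-XE_1-YE_2)/Z$. Differentiating the constant vector $\chi=XE_1+YE_2+ZE_3$ gives $\dot E_3=-\nu E_2$. The frame thus obeys Eq.~\eqref{eq:frenet} with $u=\nu$, and the field is the one in Eq.~\eqref{eq:cone}.

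At $\nu=b$, this field has $\w=\w_0=\w_1$, and Eq.~\eqref{eq:sin4} becomes $\sin^4(\w\tau/2)$. Kim's second resonance is therefore optimal during its entire rise from zero to one. No field of the same strength and no greater angular speed exceeds it at any time $\tau\le\pi/\w$. More generally, for $\nu\ge b$, Eq.~\eqref{eq:Tfast} reads
\begin{equation}
T=\frac1\kappa\arccos\Big(\!-\frac{b^2}{\nu^2}\Big)+\frac1b\arccos\frac b\nu ,
\end{equation}
which tends to the Mandelstam--Tamm time $\pi/\wb$ as $\nu\to\infty$.

For $\nu<b$, the arcs on $\mathsf B_k$ last
\begin{equation*}
D(\xi_s)=\frac1\kappa\Big[\pi+2\arctan\frac{\sin\kappa s}{\cos\kappa s+\cot^2\eta}\Big],
\end{equation*}
which is the switching interval found in Refs.~\cite{bc,bm}. Each $\mathsf A_k$ shrinks to one point, giving
\begin{equation}\label{eq:strobe}
\Wm(k\pi/\kappa)=\sin^2(2k\eta),\qquad 2k\eta\le\pi/2 .
\end{equation}
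The optimal field makes $k$ successive half-turns on cones of half-angle $\eta$. This yields the series of resonances
\begin{equation}\label{eq:series}
\nu_k=\frac{\wb}{2}\tan\frac{\pi}{4k},\qquad
T_k=\frac{2\pi k}{\wb}\cos\frac{\pi}{4k},
\end{equation}
for $k=1,2,\dots$, whose first member is Kim's. No earlier inversion is possible: for $s<\pi/\kappa$, Eqs.~\eqref{eq:first} and~\eqref{eq:step} give
\begin{equation*}
\Phi\big(s+(k-1)\pi/\kappa\big)\le F(s)+2(k-1)\eta<\pi/2,
\end{equation*}
and $\Wm$ is nondecreasing.

Finally, $\nu_kT_k=k\pi\sin(\pi/4k)$. Since $T$ is nonincreasing in $\nu$ and $\nu_{k+1}/\nu_k\to1$,
\begin{equation}
\lim_{\nu/\wb\to0}\nu T=\frac{\pi^2}{4}.
\end{equation}
In this limit the estimate $\Phi\le\nu\tau$ gives only $\nu T\ge\pi/2$. A resonant $\pi$ pulse, or an adiabatic reversal of the field at the same angular speed, takes a time $\pi/\nu$. The optimal sequence of half-turns is shorter by the factor $\pi/4$, and no admissible field improves on it.

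\end{document}
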